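# Split Kac–Moody algebras of indefinite type are not enlargable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kac–Moody algebras of finite and affine type have long been known to come from regular Lie groups. We show that among split real Kac–Moody algebras there are no other such cases. In indefinite type, symmetrizable or not, no completion is the Lie algebra of a Lie group with an exponential function, and the derived algebra has no nontrivial action by complete vector fields on any manifold. The obstruction is topological and excludes Hausdorff topological groups as well. Non-compact real forms and the Monster Lie algebra are treated by the same means.

## 1. Introduction

The Lie–Palais theorem integrates a finite-dimensional Lie algebra of complete vector fields to an action of a Lie group [Pa]. For compact manifolds, Milnor [M] and Pestov [Pe] deduced it from the theory of regular Lie groups. Pestov's deduction rests on a test: a Banach–Lie algebra with finite-dimensional center is *enlargable*, that is, belongs to a Lie group, if it has a continuous monomorphism into the Lie algebra of a regular Lie group. One is led to ask which infinite-dimensional Lie algebras have such monomorphisms at all. This is a form of the integrability problems (FP3) and (FP7) of [N]. It suits algebras given by generators and relations, because it prescribes no completion.

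Kac–Moody algebras are a basic test case. In affine type the answer is supplied by loop groups [PS]. In indefinite type the known constructions exponentiate a part of the algebra: the real root vectors [KP], these together with the imaginary root vectors of one sign [Ku, Ma], or the compact form [S]. Leslie [L] proposed a candidate group in the diffeological category, and a group analogue for the Monster Lie algebra is constructed in [CJM]. The split algebra $E_{10}$ is exponentiated formally in mathematical physics [DHN]. To our knowledge it has remained undecided whether a split algebra of indefinite type has a Lie group in some completion.

We show that it never has one. Let elements $e_i,f_i,h_i$ of the Lie algebra of a Lie group with an exponential function satisfy the Chevalley relations for an indecomposable generalized Cartan matrix. Then either they all vanish or the matrix is of finite or affine type. The model space is arbitrary, and neither regularity, nor symmetrizability, nor the Serre relations are assumed. The same holds for algebras of complete vector fields on manifolds of any dimension. In fact, the integrality and sign conditions on the matrix are consequences too (Main Theorem 4.5).

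The classical obstruction to enlargability is a non-discrete group of periods [vEK, DL]. Pressley and Segal [PS, §3.3] obtained periods from compact subgroups to exclude the complexified vector fields on the circle; see also [Le]. Their argument adapts to complex symmetrizable Kac–Moody algebras, and we use it in Section 5. For split real algebras we need another one, since the imaginary roots give copies of $\mathfrak{sl}_2(\mathbb R)$, which force no periods. We show that two such copies, in a certain relative position, cannot act on a Hausdorff space except trivially. The proof is a contraction argument of the kind going back to Mautner [Mau]. The passage from this fact to the list of matrices resembles Kac's work on algebras of finite growth [K1].

The argument also shows that the local nilpotence axiom for extended affine Lie algebras [AABGP] follows from the existence of a group. In the last section we treat the non-compact real forms that are compatible with the Cartan subalgebra.

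## 2. Preliminaries

Manifolds are Hausdorff, modelled on Hausdorff locally convex spaces, and smooth in the sense of [M]. The model spaces need not be complete. A Lie group *has an exponential function* if each element of its Lie algebra is tangent to a smooth one-parameter subgroup. Every regular Lie group has one. A vector field on $M$ is *complete* if it generates a smooth flow $\mathbb R\times M\to M$. We give $\operatorname{vect}M$ the negative of the usual bracket, so that left actions induce homomorphisms.

We need the Lie–Palais theorem for infinite-dimensional $M$, and so recall its proof.

**Theorem 2.1** (cf. [Pa]). *Let $\mathfrak s$ be a finite-dimensional Lie algebra and $S$ its simply connected group. Every homomorphism $\phi\colon\mathfrak s\to\operatorname{vect}M$ whose values are complete is derived from a smooth action of $S$.*

*Proof.* Let $\Phi^v_t$ be the flow of $\phi(v)$. The $t$-derivative of $(\Phi^v_t)_*\phi(\mathrm e^{-t\operatorname{ad}v}w)$ vanishes, so $(\Phi^v_t)_*\phi(w)=\phi(\mathrm e^{t\operatorname{ad}v}w)$. Choose a basis $v_1,\dots,v_m$ of $\mathfrak s$, and near the identity of $S$ put
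$$\Psi(\exp t_1v_1\cdots\exp t_mv_m)=\Phi^{v_1}_{t_1}\cdots\Phi^{v_m}_{t_m}.$$
For a smooth path $s(t)$, the chain rule and the preceding formula show that $\Psi(s(t))$ has velocity field $\phi(\dot s(t)s(t)^{-1})$.

If two smooth families of diffeomorphisms $F_t,G_t$, with smooth inverses, have the same velocity field, then $F_t^{-1}G_t$ has zero derivative and is constant. Applied to the paths $s(t)$ and $s(t)g$, this shows that $\Psi$ is a local homomorphism. It therefore extends to an action of $S$, which is smooth because it is so near the identity. The same remark identifies the action of $\exp tv$ with $\Phi^v_t$. ∎

We shall retain only a small part of this conclusion.

**Definition 2.2.** Let $\mathfrak g$ be a real Lie algebra, without topology. An *action by flows* of $\mathfrak g$ on a Hausdorff space $X$ assigns to each $v\in\mathfrak g$ a homeomorphism $E(v)$ of $X$, subject to the following condition. For every subalgebra $\mathfrak s$ of dimension at most three, the simply connected group $S$ has a jointly continuous action on $X$ in which $\exp v$ acts as $E(v)$ for all $v\in\mathfrak s$.

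We call $v$ *idle* if $E(tv)=\mathrm{id}$ for all real $t$.

By Theorem 2.1, a homomorphism $\phi\colon\mathfrak g\to\operatorname{vect}M$ with complete values gives an action by flows, whose idle elements form $\ker\phi$. Actions by flows can be pulled back along Lie algebra homomorphisms. They obey two rules.

- **(F1)** If $[u,v]=\lambda v$, then $E(u)E(v)E(u)^{-1}=E(\mathrm e^\lambda v)$.
- **(F2)** The idle elements of a subalgebra $\mathfrak s$ of dimension at most three form an ideal of $\mathfrak s$.

The ideal in (F2) is the Lie algebra of the kernel of the action of $S$. In particular, if $u$ is idle and $[u,v]=\lambda v$ with $\lambda\ne0$, then $v$ is idle.

Let now $A=(a_{ij})$ be a real $n\times n$ matrix. Denote by $\tilde{\mathfrak g}'(A)$ the real Lie algebra with generators $e_i,f_i,h_i$ and the *Chevalley relations*
$$[h_i,h_j]=0,\quad [e_i,f_j]=\delta_{ij}h_i,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j .$$
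It is graded by $Q=\bigoplus\mathbb Z\alpha_i$, with $e_i$ of degree $\alpha_i$ and $f_i$ of degree $-\alpha_i$. We put $\alpha_j(h_i)=a_{ij}$. Rescaling $f_i$ and $h_i$ shows that multiplication of a row of $A$ by a nonzero number does not change the algebra.

Let $\mathfrak g'(A)$ be the quotient by the largest graded ideal that meets the span of the $h_i$ trivially. The nonzero degrees occurring in $\mathfrak g'(A)$ are the *roots*.

A *generalized Cartan matrix* has $a_{ii}=2$, nonpositive integers off the diagonal, and $a_{ij}=0\Leftrightarrow a_{ji}=0$. For such a matrix $\mathfrak g'(A)$ is the derived split real Kac–Moody algebra.

A matrix is *symmetrizable* if $d_ia_{ij}=d_ja_{ji}$ for some nonzero $d_i$. For a generalized Cartan matrix we take $d_i>0$. In the symmetrizable case put
$$(\alpha_i|\alpha_j)=d_ia_{ij},\qquad t_\alpha=\sum k_id_ih_i\quad\text{for }\alpha=\sum k_i\alpha_i,$$
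so that $\beta(t_\alpha)=(\alpha|\beta)$.

**Theorem 2.3** ([K, Theorems 1.2, 2.2, 4.3, §1.5, Lemma 5.3]).

1. *The algebra $\tilde{\mathfrak g}'(A)$ is the direct sum of the subalgebra generated by the $e_i$, the span of the linearly independent elements $h_i$, and the subalgebra generated by the $f_i$. In particular it vanishes in degrees $\pm2\alpha_i$ and $\alpha_i-\alpha_j$, $i\ne j$.*
2. *If $A$ is symmetrizable and $\alpha$ is a root, there are $x,y\in\tilde{\mathfrak g}'(A)$ of degrees $\alpha,-\alpha$ with $[x,y]=t_\alpha$.*
3. *An indecomposable generalized Cartan matrix is of finite, affine or indefinite type. In the last case some $\gamma\in Q$ with positive coordinates satisfies $\gamma(h_i)<0$ for all $i$, and no nonzero $\gamma$ with nonnegative coordinates satisfies $\gamma(h_i)\geq0$ for all $i$. For $n=2$, indefinite type means $a_{12}a_{21}>4$.*
4. *For an indecomposable generalized Cartan matrix, every $\alpha\in Q$ with positive coordinates and $\alpha(h_i)\le0$ for all $i$ is a root.* ∎

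In part 2 the elements are lifted from $\mathfrak g'(A)$. This is possible because the quotient map is bijective in degree zero.

## 3. Acute pairs

A *triple* $(e,h,f)$ consists of nonzero elements with $[e,f]=h$, $[h,e]=2e$, $[h,f]=-2f$. Two triples $(e,h,f)$ and $(e',h',f')$ in a real Lie algebra form an *acute pair* if
$$[e,f']=[e',f]=0,\qquad [h,e']=\mu e',\qquad [h',e]=\nu e,\qquad\mu,\nu>0 .$$
Thus they behave like two simple roots whose Cartan numbers have the wrong sign.

**Theorem 3.1.** *Both triples of an acute pair are idle in every action by flows.*

*Proof.* Put $R(\theta)=E(\theta(e-f))$. For $0\le\theta<\pi/2$ and $u=\tan\theta$ we have
$$R(\theta)=E(ue)\,E\big(-(\log\cos\theta)h\big)\,E(-uf).\tag{1}$$
For $s,t\ge0$ we have
$$E(se')\,E(tf')\,E\Big(-\frac{s}{1+st}\,e'\Big)\,E\big(-t(1+st)f'\big)=E\big(\log(1+st)\,h'\big).\tag{2}$$
Both identities are checked in $SL_2(\mathbb R)$ by multiplying matrices. They lift to the universal cover, since both sides depend continuously on the parameters and are trivial when the parameters vanish.

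By (1) and (F1),
$$\begin{aligned}R(\theta)E(se')R(\theta)^{-1}&=E(ue)\,E\big(s(\cos\theta)^{-\mu}e'\big)\,E(-ue),\\ E(tf')&=E(ue)\,E(tf')\,E(-ue).\end{aligned}\tag{3}$$
For $\theta$ in the closed interval $[0,\pi/2]$, put $\varepsilon=(\cos\theta)^{\mu/2}$ and
$$P(\theta)=R(\theta)E(\varepsilon e')R(\theta)^{-1}\cdot E(\varepsilon f')\cdot R(\theta)E(-\tfrac{\varepsilon}{2}e')R(\theta)^{-1}\cdot E(-2\varepsilon f').$$
Since $\mu>0$, the maps $(\theta,p)\mapsto P(\theta)^{\pm1}p$ are continuous on $[0,\pi/2]\times X$, and $P(\pi/2)=\mathrm{id}$.

For $\theta<\pi/2$ apply (3), then (2) with $s=\varepsilon^{-1}$ and $t=\varepsilon$, and then (F1). The result is
$$P(\theta)=E(ue)\,E\big((\log2)h'\big)\,E(-ue)=E\big((1-2^\nu)ue\big)\,E\big((\log 2)h'\big).$$
Consequently, for all $u,c\ge0$ and $p\in X$,
$$P\big(\arctan(u+c)\big)\,P(\arctan u)^{-1}p=E\big((1-2^\nu)ce\big)\,p .$$
As $u\to\infty$, the left side tends to $p$, while the right side does not depend on $u$. Since $X$ is Hausdorff and $\nu\neq0$, the element $e$ is idle. By (F2), so are $h$ and $f$, then $e'$, and then $h'$ and $f'$. ∎

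Our first application needs no generators. Let
$$\mathfrak g=\mathfrak h\oplus\bigoplus_{\alpha\neq0}\mathfrak g_\alpha$$
be a real Lie algebra decomposed into root spaces of a self-centralizing abelian subalgebra $\mathfrak h$. Suppose that $\mathfrak g$ has a nondegenerate invariant symmetric form. Then $\mathfrak g_\alpha$ and $\mathfrak g_{-\alpha}$ are nondegenerately paired, and
$$[x,y]=(x|y)t_\alpha\qquad(x\in\mathfrak g_\alpha,\ y\in\mathfrak g_{-\alpha}),$$
where $t_\alpha\in\mathfrak h$ represents $\alpha$. Put $(\alpha|\beta)=\beta(t_\alpha)$. If $(\alpha|\alpha)\ne0$, any $x,y$ with $(x|y)\neq0$ can be rescaled to a triple, with middle element $h_\alpha=2t_\alpha/(\alpha|\alpha)$.

**Theorem 3.2.** *Let such an algebra act by flows. Let $\alpha$ be a root with $(\alpha|\alpha)\ne0$, and suppose that $t_\alpha$ is not idle. Then*

1. *$\dim\mathfrak g_\alpha=1$;*
2. *$k\alpha$ is not a root for any integer $k\geq2$;*
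3. *$\operatorname{ad}x$ is locally nilpotent for $x\in\mathfrak g_\alpha$.*

*Proof.* Choose a triple $(e,h_\alpha,f)$ with $e\in\mathfrak g_\alpha$ and $f\in\mathfrak g_{-\alpha}$. By Theorem 3.1 it belongs to no acute pair.

If $\dim\mathfrak g_\alpha>1$, there are $e'\in\mathfrak g_\alpha$ and $f'\in\mathfrak g_{-\alpha}$ with $(e'|f)=(e|f')=0$ and $(e'|f')\ne0$. They give an acute pair with $\mu=\nu=2$. This proves 1.

Suppose that $k\ge2$ is least with $k\alpha$ a root, and take a triple $(e',h',f')$ for $k\alpha$. If $k>2$, then $[e',f]=0$ by minimality. If $k=2$, then $[e',f]$ lies in $\mathbb Re$ and is orthogonal to $f$, so it vanishes again. Likewise $[e,f']=0$. This is an acute pair with $\mu=2k$ and $\nu=2/k$, which proves 2.

Finally, let $\beta$ be a root or zero, and suppose that $\beta_k=\beta+k\alpha$ is a root for infinitely many $k>0$. Choose two large such values $k$ and $l\geq k+2$. The numbers $(\beta_k|\beta_k)$, $(\beta_k|\beta_l)$, $(\beta_l|\beta_l)$ and $(\beta_k|\alpha)$ all have the sign of $(\alpha|\alpha)$. By 2, triples for $\beta_k$ and $\beta_l$ form an acute pair. So $t_{\beta_k}$ is idle, and by (F2) so are $e$ and $t_\alpha$. This contradiction proves 3. ∎

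Property 3 is the one postulated in the definition of an extended affine Lie algebra [AABGP].

**Corollary 3.3.** *Every action of the real Monster Lie algebra by complete vector fields is trivial.*

*Proof.* This algebra has a decomposition as above, with two-dimensional $\mathfrak h$. Its root $\alpha=(1,1)$ has norm $-2$ and multiplicity $196884$ [B]. By Theorem 3.2, the kernel of the action contains $t_\alpha$. Being an ideal, it contains $\mathfrak g_\beta$ and $t_\beta$ for all roots $\beta$ not orthogonal to $\alpha$. These $t_\beta$ span $\mathfrak h$, so the kernel is everything. ∎

## 4. The matrices that belong to Lie groups

In this section all matrices are real, indecomposable, of size at least two, and satisfy $a_{ij}=0\Leftrightarrow a_{ji}=0$.

Consider an action of $\tilde{\mathfrak g}'(A)$ by flows. By (F2), if $e_i$ or $f_i$ is idle, then so is $h_i$. If $h_i$ is idle, then so are $e_j$ and $f_j$ whenever $a_{ij}\ne0$. Hence either all generators are idle or none is. Call $A$ *admissible* if there is an action in which none is idle. Indecomposable principal submatrices of size at least two inherit this property.

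**Lemma 4.1.** *Let $A$ be symmetrizable, and let $\alpha\ne\beta$ be roots. Suppose that $(\alpha|\alpha)$, $(\alpha|\beta)$, $(\beta|\beta)$ are nonzero and of one sign, and that $\tilde{\mathfrak g}'(A)$ vanishes in degrees $\pm(\alpha-\beta)$. Then $A$ is not admissible.*

*Proof.* Theorem 2.3(2) provides triples for $\alpha$ and $\beta$, and they form an acute pair. So $t_\alpha$ is idle in every action. Some $(\alpha|\alpha_i)$ is nonzero, and the corresponding $e_i$ is idle by (F2). ∎

**Lemma 4.2.** *Let $A$ be admissible, $i\neq j$, and $a_{ij}\neq0$. Then $a_{ii}\ne0$, and $-2a_{ij}/a_{ii}$ is a positive integer. Thus $A$ becomes a generalized Cartan matrix after its rows are rescaled.*

*Proof.* Pass to the submatrix on $\{i,j\}$, which is symmetrizable. For $k\ge0$,
$$[f_i,(\operatorname{ad}e_i)^{k+1}e_j]=-(k+1)\big(a_{ij}+\tfrac k2a_{ii}\big)(\operatorname{ad}e_i)^ke_j .$$
If the assertion fails, none of these coefficients vanishes, and $\beta_k=\alpha_j+k\alpha_i$ is a root for every $k\geq0$. We have
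$$(\beta_k|\beta_l)=(\alpha_j|\alpha_j)+(k+l)(\alpha_i|\alpha_j)+kl(\alpha_i|\alpha_i).$$
For all large $k,l$ this has the sign of $(\alpha_i|\alpha_i)$, or the sign of $(\alpha_i|\alpha_j)$ if $(\alpha_i|\alpha_i)=0$. Since the algebra vanishes in degrees $\pm2\alpha_i$, Lemma 4.1 applies to $\beta_k$ and $\beta_{k+2}$. This is a contradiction. ∎

**Lemma 4.3.** *A symmetrizable generalized Cartan matrix of indefinite type is not admissible.*

*Proof.* Take $\gamma$ as in Theorem 2.3(3). For large $N$, the elements $\alpha=N\gamma+\alpha_1$ and $\beta=N\gamma+\alpha_2$ have positive coordinates and are negative on every $h_i$. They are therefore roots, and their three scalar products are negative. The algebra vanishes in degrees $\pm(\alpha_1-\alpha_2)$, so Lemma 4.1 applies. ∎

**Lemma 4.4.** *An admissible generalized Cartan matrix is symmetrizable.*

*Proof.* Symmetrizability means that, around each cycle of the Dynkin diagram, the products of the $a_{ij}$ in the two directions agree. A chord divides a cycle into two shorter ones. So it suffices to show that $a_{ij}=a_{ji}=-1$ on every edge of a chordless cycle.

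Label such a cycle $0,1,\dots,m$, where $m\ge2$. The submatrix on the path $1,\dots,m$ is symmetrizable; let $d_1,\dots,d_m>0$ symmetrize it. Put $\xi_k=\alpha_1+\dots+\alpha_k$ and $\xi=\xi_m$.

If $x$ has degree $\xi_k$ with $k<m$, then
$$[f_{k+1},[e_{k+1},x]]=-a_{k+1,k}\,x .$$
By induction, $\xi$ is a root for this submatrix. Moreover,
$$(\xi_{k+1}|\xi_{k+1})=(\xi_k|\xi_k)+2d_{k+1}(1+a_{k+1,k})\le(\xi_k|\xi_k).$$
Hence $(\xi|\xi)\le2d_1$. Starting from the other end gives $(\xi|\xi)\le 2d_m$.

Choose $x,y$ of degrees $\pm\xi$, in the subalgebra belonging to the path, with $[x,y]=t_\xi$. The elements $x,y,t_\xi$ and $e_0,f_0,h_0$ satisfy the Chevalley relations for the matrix
$$B=\begin{pmatrix}(\xi|\xi)&d_1a_{10}+d_ma_{m0}\\ a_{01}+a_{0m}&2\end{pmatrix}.$$
Its off-diagonal entries are negative. It is admissible, because $e_0$ is not idle. Lemma 4.2 gives $(\xi|\xi)>0$. Lemma 4.3, applied to $B$ with its first row rescaled, then gives
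$$4\ \ge\ \frac{2(d_1|a_{10}|+d_m|a_{m0}|)}{(\xi|\xi)}\,\big(|a_{01}|+|a_{0m}|\big)\ \ge\ \big(|a_{10}|+|a_{m0}|\big)\big(|a_{01}|+|a_{0m}|\big).$$
All four entries on the right must therefore equal $-1$. Any vertex of the cycle can be labelled $0$, and the lemma follows. ∎

**Main Theorem 4.5.** *Let $A$ be an indecomposable real square matrix of size at least two, with $a_{ij}=0\Leftrightarrow a_{ji}=0$. The following are equivalent.*

- (a) *After its rows are rescaled, $A$ is a generalized Cartan matrix of finite or affine type.*
- (b) *$\mathfrak g'(A)$ embeds in the Lie algebra of a regular Fréchet–Lie group.*
- (c) *$\tilde{\mathfrak g}'(A)$ has a nonzero homomorphism into the Lie algebra of a Lie group with an exponential function.*
- (d) *$\tilde{\mathfrak g}'(A)$ has a nonzero action by complete vector fields on some manifold.*
- (e) *$\tilde{\mathfrak g}'(A)$ has an action by flows on some Hausdorff space in which some generator is not idle.*

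*Proof.* The implication (a)⇒(b) is classical. In finite type the algebra is finite-dimensional. In affine type, twisted or not, it embeds in the standard central extension of the loop algebra of a complex simple Lie algebra [K, Theorems 7.4 and 8.3]. The corresponding central extension of the smooth loop group [PS] is a regular Fréchet–Lie group [M, N].

Clearly (b) implies (c). If $H$ has an exponential function, its right-invariant vector fields are complete, with flows $p\mapsto\exp(tv)p$. So (c) implies (d). Theorem 2.1 shows that (d) implies (e).

Under (e), the matrix $A$ is admissible. After rescaling it is a generalized Cartan matrix by Lemma 4.2. It is symmetrizable by Lemma 4.4, and not of indefinite type by Lemma 4.3. This is (a). ∎

**Corollary 4.6.** *Let $A$ be an indecomposable generalized Cartan matrix of indefinite type, and let $\mathfrak g=\mathfrak g'(A)$.*

1. *Every homomorphism from $\mathfrak g$ to the Lie algebra of a regular Lie group is zero. In particular, $\mathfrak g$ has no nontrivial infinitesimal action on a closed manifold.*
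2. *A representation of $\mathfrak g$ on a locally convex space $V$ is zero if each of its operators generates a one-parameter group that is smooth as a map $\mathbb R\times V\to V$.*
3. *Let $G$ be the real Kac–Moody group, generated by the images of the fundamental homomorphisms $\varphi_i\colon SL_2(\mathbb R)\to G$. A homomorphism from $G$ to a Lie group with an exponential function is trivial if its compositions with the $\varphi_i$ are smooth.*
4. *Let $\Gamma$ be a Hausdorff topological group. Suppose that a map $\operatorname{Exp}\colon\mathfrak g\to\Gamma$ has, on each subalgebra $\mathfrak s$ of dimension at most three, the form $\psi\circ\exp$ with $\psi\colon S\to\Gamma$ a continuous homomorphism. Then $\operatorname{Exp}v=1$ for every root vector $v$, real or imaginary.*

*Proof.* Part 1 follows from (c) and (d), and part 2 from (d) applied to linear vector fields.

For part 3, recall that in $G$ the root groups of $e_i$ and $f_j$ commute for $i\ne j$. Also, the one-parameter groups of the $h_i$ commute with each other and act on the root groups through the characters given by $A$. Differentiating the images of these relations yields the Chevalley relations in the target. By (c), all the derivatives vanish.

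For part 4, let $\Gamma$ act on itself by left translations. By (e), every $h_i$ is idle. By Theorem 2.3(3), each root is nonzero on some $h_i$, and (F2) applies. ∎

Parts 1 and 2 also hold for the complex algebra, since its split form generates it as an ideal.

## 5. Other real forms

Let $A$ be an indecomposable symmetrizable generalized Cartan matrix of indefinite type. In this section $\mathfrak g$ is the full complex Kac–Moody algebra of [K], with Cartan subalgebra $\mathfrak h$, Weyl group $W$ and invariant form $(\cdot|\cdot)$. We keep the notation $t_\alpha$ and $h_\alpha$.

Let $\sigma$ be an antilinear involutive automorphism of $\mathfrak g$ with $\sigma\mathfrak h=\mathfrak h$, and let $\mathfrak g^\sigma$ be the real form it fixes. Call $\sigma$ *compact* if the Chevalley generators can be rescaled so that $\sigma e_i=-f_i$ for all $i$.

Besides Theorem 2.3 we use four facts from [K].

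- An automorphism of the root system has the form $\pm w\pi$, with $w\in W$ and $\pi$ a diagram automorphism (§§5.9, 5.10). It therefore preserves the form on $Q$.
- If $\gamma\in Q\otimes\mathbb R$ satisfies $\gamma(h_i)\leq0$ for all $i$, then $w\gamma-\gamma$ has nonnegative coordinates for all $w\in W$ (§3.12).
- Real roots are indivisible in $Q$, and $W$ preserves the set of positive imaginary roots (§§5.1, 5.2).
- If $\omega_0$ is the compact involution, then $-(x|\omega_0x)>0$ for every nonzero root vector $x$ (Theorem 11.7).

Let $Z$ be the convex cone of those $\gamma\in Q\otimes\mathbb R$ all of whose $W$-conjugates have nonnegative coordinates. Let $\Omega$ be its interior.

**Lemma 5.1.** *The cone $\Omega$ is nonempty. Every $\alpha\in\Omega\cap Q$ is a root, and $(\alpha|\gamma)<0$ for all $\gamma\in\Omega$.*

*Proof.* The elements with positive coordinates that are negative on all $h_i$ form a nonempty open subset of $Z$.

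Replace $\alpha$ by a $W$-conjugate of least height. Its coordinates are positive, and $\alpha(h_i)\le0$ for all $i$, so it is a root. At least one of these inequalities is strict, by Theorem 2.3(3). Since every $\gamma\in\Omega$ has positive coordinates, $(\alpha|\gamma)<0$. ∎

**Theorem 5.2.** *If $\sigma$ is not compact, then $\mathfrak g^\sigma$ contains a three-dimensional simple subalgebra that is idle in every action by flows. Every action of $\mathfrak g^\sigma$ by complete vector fields, and every homomorphism into the Lie algebra of a Lie group with an exponential function, vanishes on the derived algebra.*

*Proof.* The map $\sigma$ permutes the root spaces and so acts on $Q$. It acts there as $\pm\tau$, where $\tau=w\pi$ is an involution or the identity and preserves $Z$ and $\Omega$. For a root $\beta$ with $(\beta|\beta)\neq0$, the element $h_\beta$ is the unique member of $[\mathfrak g_\beta,\mathfrak g_{-\beta}]$ on which $\beta$ equals $2$. Hence $\sigma h_\beta=h_{\sigma\beta}$. Adding a point of $\Omega\cap Q$ to its image under $\tau$, we obtain $\alpha\in\Omega\cap Q$ with $\tau\alpha=\alpha$.

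*Case 1: $\sigma$ acts on $Q$ as $\tau$.* The real algebra
$$\mathbb Rh_\alpha\oplus\bigoplus_{k\in\mathbb Z\setminus\{0\}}(\mathfrak g_{k\alpha})^\sigma$$
is of the kind considered in Theorem 3.2. Indeed, the invariant form is real on it, because $[x,y]=(x|y)t_{k\alpha}$ is fixed by $\sigma$ whenever $x\in\mathfrak g_{k\alpha}$ and $y\in\mathfrak g_{-k\alpha}$ are. Since $2\alpha$ is a root, $h_\alpha$ is idle. So is any triple containing it.

*Case 2: $\sigma$ acts on $Q$ as $-\tau$.* We claim that $\alpha$ can be chosen with the following property: for infinitely many $N>0$, some $e\in\mathfrak g_{N\alpha}$ has $[e,\sigma e]$ equal to a negative multiple of $h_{N\alpha}$.

Suppose first that $\tau\ne1$. Choose a nonzero $\eta\in Q$ with $\tau\eta=-\eta$. Then $2\eta$ is not a root. It is not a real root because it is divisible. It is not an imaginary root because those lie in $\pm Z$, while $\tau Z=Z$ and $Z\cap(-Z)=\{0\}$.

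For large $N$, both $\beta=N\alpha+\eta$ and $\tau\beta=N\alpha-\eta$ lie in $\Omega$. Take a triple $(x,h_\beta,y)$ for $\beta$. Then $(x',h_{\tau\beta},y')$, with $x'=\sigma y$ and $y'=\sigma x$, is a triple for $\tau\beta$. We have $[x,y']=[x',y]=0$, since $2\eta$ is not a root. For $e=[x,x']\in\mathfrak g_{2N\alpha}$, the Jacobi identity gives
$$[e,\sigma e]=\big[[x,x'],[y',y]\big]=-\frac{2(\beta|\tau\beta)}{(\beta|\beta)}\,(h_\beta+h_{\tau\beta}).$$
By Lemma 5.1 this is a negative multiple of $h_{2N\alpha}$.

Suppose next that $\tau=1$. Then $\sigma e_i=-c_if_i$ and $\sigma f_i=-c_i^{-1}e_i$. The $c_i$ are real because $\sigma^2=1$, and by rescaling the generators we make them $\pm1$. On $\mathfrak g_\beta$ we now have $\sigma=\chi(\beta)\omega_0$, where $\chi$ is the character of $Q$ with $\chi(\alpha_i)=c_i$. It is nontrivial, since $\sigma$ is not compact.

As $\Omega$ is an open cone, we can choose $\alpha\in\Omega\cap Q$ with $\chi(\alpha)=-1$. For odd $N>0$ and nonzero $e\in\mathfrak g_{N\alpha}$,
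$$[e,\sigma e]=-(e|\omega_0e)\,\frac{(N\alpha|N\alpha)}2\,h_{N\alpha},$$
and the coefficient is negative. The claim is proved.

Normalize $e$ so that $[e,\sigma e]=-h_{N\alpha}$. Then
$$e+\sigma e,\qquad \mathrm i(e-\sigma e),\qquad \mathrm ih_{N\alpha}$$
span a copy of $\mathfrak{su}(2)$ in $\mathfrak g^\sigma$. In $SU(2)$ we have $\exp(2\pi\mathrm ih_{N\alpha})=1$, and $h_{N\alpha}=h_\alpha/N$. So the closed subgroup $\{t:E(t\,\mathrm ih_\alpha)=\mathrm{id}\}$ of $\mathbb R$ contains $2\pi/N$ for infinitely many $N$. It is therefore all of $\mathbb R$. By (F2), this copy of $\mathfrak{su}(2)$ is idle.

In both cases, the complexified kernel of an action by complete vector fields is an ideal of $\mathfrak g$ containing $h_\alpha$. It contains some $e_i$, hence all the Chevalley generators, and hence $[\mathfrak g,\mathfrak g]$. A homomorphism into the Lie algebra of a Lie group with an exponential function gives such an action by right-invariant fields. ∎

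**Concluding Remarks 5.3.**

**1.** The proof of the Main Theorem uses only graded subalgebras. It therefore explains the one-sidedness of the complete Kac–Moody groups of [Ku, Ma]. In indefinite type, a Hausdorff topological group cannot contain nontrivial continuous one-parameter groups for all root vectors of both signs, subject to the relations of the graded subalgebras of dimension at most three.

**2.** Two situations lie outside our results. One is the compact form, whose elements can be exponentiated in suitable completions of modules [S]. The other is that of Lie groups without an exponential function, which exist even over complete model spaces [HS].

**3.** The algebras $\mathbb R[x]\partial_x$ and $\mathbb R[x,x^{-1}]\partial_x$ contain no acute pair, since commuting elements in them are proportional. We do not know whether either embeds in the Lie algebra of a regular Lie group.
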